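# Odd Khovanov homology does not extend to virtual links

Claude

*Autonomous unpublished manuscript*

## Summary

Khovanov homology is defined for virtual links over the integers [Man]. We prove that its odd version [ORS] has no such extension.

We ask very little of an extension. An *odd cube* on a virtual diagram is any cube of graded modules, indexed by the resolutions, which agrees with the cube of [ORS] on the faces that are classical diagrams. The identifications need not be compatible from one face to another. We assume neither Reidemeister invariance nor anything about the reduction modulo 2.

**Theorem 1.** *Let $R$ be a commutative ring in which $2\neq0$. Every virtual link, including the unknot, has a diagram which carries no odd cube over $R$.*

The obstruction is already visible in a small example.

**Theorem 2.** *There is a checkerboard colourable diagram with five crossings on the torus for which no rescaling of the edge maps of [ORS] by units of $R$ squares to zero, unless $2=0$ in $R$.*

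The proof of Theorem 1 has three steps.

1. We record the signs of a cube as a cocycle, which is prescribed on all squares except the ladybugs. For five chords linked in a pentagon, the prescribed values are incompatible. This gives Theorem 2.
2. We add auxiliary crossings, called probes. The kernels of their edge maps force an arbitrary odd cube to contain a rescaled copy of the pentagon cube.
3. We insert the pentagon and its probes into any link by Reidemeister moves.

In the last chapter, the same cocycle shows that the signs are irrelevant in the plane.

**Theorem 3.** *For a classical diagram, any two rescalings of the edge maps of [ORS] by units which square to zero give isomorphic cubes.*

## Introduction

The Jones polynomial has two well-known integral categorifications. That of M. Khovanov [Kh] places tensor powers of $\mathbb Z[x]/(x^2)$ on the cube of resolutions of a diagram. That of P. Ozsváth, J. Rasmussen and Z. Szabó [ORS] uses exterior algebras. They agree modulo 2. In the odd theory the squares of the cube only commute up to sign, and the signs have to be corrected globally.

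L. Kauffman [Ka] extended the Jones polynomial to virtual links. V. Manturov extended Khovanov homology to them, first modulo 2 and then over $\mathbb Z$ [Man], using sign twists along the circles. D. Tubbenhauer [Tub] and H. Dye, A. Kaestner and L. Kauffman [DKK] gave other forms of this construction.

It is natural to ask whether the second integral lift extends as well. To our knowledge this question has remained open. The closest result is due to I. Nikonov [Nik], who builds on J. Bloom's description of the cube [Bl] to define odd Khovanov homology for principally unimodular *bipartite* graph-links. The difficulty comes from the ladybug squares, along which both compositions vanish. The sign rule of [ORS] sorts them into types X and Y by means of the plane, and K. Putyra [Pu] works with embedded cobordisms for the same reason. This shows that the rule does not apply to virtual diagrams. It leaves open the possibility of another rule, or of other edge maps. We exclude both.

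Our method comes from G. Naisse's thesis on odd arc rings [Na, Chapter 4]. There, the discrepancy between two choices of signs is a cocycle on a contractible complex, and trivializing it gives an isomorphism. We apply this idea to the cube of resolutions with its ladybug squares removed. That complex need not be contractible, and its cohomology controls both existence and uniqueness. The equivalence of the two rules X and Y is known [ORS, Pu]. Theorem 3 treats all choices, in agreement with the expectation of L. Schelstraete and P. Vaz [SV] that such changes of signs should not affect the invariant.

**General plan.** Chapter 1 defines odd cubes and the sign cocycle. Chapter 2 treats the pentagon, and Chapter 3 proves Theorem 1. Chapter 4 proves Theorem 3 and discusses the scope of the results. The Appendix states the results we quote.

## Chapter 1. Cubes of resolutions and their signs

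This chapter fixes the objects whose existence is in question. Throughout, $R$ is a commutative ring.

### 1.1 Edge maps

A *diagram* is a virtual link diagram. It is *classical* if detour moves can remove its virtual crossings, or equivalently if its ribbon neighbourhood is planar [KK]. A *state* $v$ is the set of crossings that receive the 1-smoothing. We write $D_v$ for the resulting collection of circles and $|D_v|$ for their number.

An edge $v\to v+c$ of the cube is a merge, a split, or preserves the number of circles. The last case does not occur for classical diagrams. A *face* of the cube, of any dimension, is the cube of a partial resolution of $D$. We write $(v;c,c')$ for the square with source $v$ and directions $c,c'$.

Let $V_v$ be the free $R$-module on the circles of $D_v$. Each arc $p$ of $D$ gives the generator $x_p\in V_v$ of the circle containing it. We place $\Lambda^kV_v$ in degree $|D_v|+|v|-2k$. For each crossing $c$, choose arcs $p,q$ on the two strands of its 1-smoothing and put $y_c=x_p-x_q$.

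For a polynomial $\omega$ in the $x_p$, the edge map $F:\Lambda V_v\to\Lambda V_{v+c}$ of [ORS] is
$$F(\omega)=\omega\quad\text{for a merge},\qquad F(\omega)=y_c\wedge\omega\quad\text{for a split}.$$
We put $F=0$ on the other edges. These maps preserve the degree. A split is injective, and the kernel of the merge of two circles $a,b$ is the ideal $(x_a-x_b)$.

**Definition 1.1.** A square is a *ladybug* if both of its paths consist of a split followed by a merge.

**Lemma 1.2.** *Consider a square made of merges and splits. If it is a ladybug, both compositions vanish. Otherwise they are $\omega\mapsto f\wedge\omega$ and $\omega\mapsto\pm f\wedge\omega$, where $f$ belongs to a basis of the exterior algebra.*

*Proof.* In a ladybug, the second crossing lies on one circle before the first is switched, and on two circles afterwards. It therefore rejoins the two circles just created, and kills their difference.

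For two merges, $f=1$. For two splits, the paths give $y_{c'}\wedge y_c$ and $y_c\wedge y_{c'}$. If $c$ is a split and $c'$ a merge along both paths, both give $y_c$. In the remaining case each path is a merge followed by a split. Then both crossings join the same two circles, and $y_c=\pm y_{c'}$ in the final state. ∎

### 1.2 Odd cubes

**Definition 1.3.** An *edge assignment* attaches a unit $\epsilon(e)\in R^\times$ to each edge, so that the maps $\epsilon(e)F$ anticommute on every square. The result is an *ORS cube*.

Classical diagrams have edge assignments (A.1), and odd Khovanov homology is the homology of the total complex, up to shifts.

**Definition 1.4.** A *cube* on $D$ consists of graded $R$-modules $M_v$ and degree-preserving maps $M_v\to M_{v+c}$ which anticommute on every square. It is an *odd cube* if its restriction to every classical face is isomorphic, up to a degree shift, to an ORS cube of that face.

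The restriction of an odd cube to any face is again an odd cube. If $2=0$ in $R$, Manturov's complex gives an odd cube on every diagram, so the hypothesis of Theorem 1 is necessary.

### 1.3 The sign cocycle

Let $\gamma$ be a function on the edges with values in an abelian group, written multiplicatively. The weight of a path is the product of the values on its edges. Define $\psi(v;e,f)$ as the weight of the path which switches $e$ first, divided by the weight of the path which switches $f$ first.

In a three-dimensional face, we can pass from the path $efg$ to the path $gfe$ in two ways. This gives
$$\psi(v;e,f)\,\psi(v+f;e,g)\,\psi(v;f,g)=\psi(v+e;f,g)\,\psi(v;e,g)\,\psi(v+g;e,f).\tag{1.1}$$
The next lemma is immediate from this identity.

**Lemma 1.5.** *Suppose that $\psi=1$ on all squares other than ladybugs. Suppose that a three-dimensional face contains exactly two ladybugs, forming one of the pairs*

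- *$(v;e,f)$ and $(v+g;e,f)$,*
- *$(v;e,f)$ and $(v;e,g)$,*
- *$(v+g;e,f)$ and $(v+f;e,g)$.*

*Then $\psi$ has the same value on both.*

## Chapter 2. The pentagon

In this chapter we construct the diagram of Theorem 2 and compute its sign cocycle.

### 2.1 Diagrams given by chords

Take a collection of oriented circles, and chords with distinct endpoints. Each chord is attached either to the left side of the circles at both ends, or to the right side at both ends. Replace each chord by a crossing whose 0-smoothing restores the circles and whose 1-smoothing is the surgery along the chord. This defines a virtual diagram.

These surgeries preserve the orientations: on reaching one end of a surgered chord, one continues from the other end. Every edge of the cube is therefore a merge or a split. Switching a crossing replaces its chord by a dual chord on the opposite side.

**Definition 2.1.** The *pentagon* $P$ has one circle, with points numbered cyclically by $\mathbb Z/10$. For $j\in\mathbb Z/5$, the chord $j$ joins $2j$ to $2j+3$. The chords $1,3$ are on the left and the others on the right.

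The chord $j$ is linked exactly with the chords $j\pm1$. The left chords are unlinked, and the only linked pair on the right is $\{4,0\}$. So the chords fit disjointly on a torus in which the circle bounds a disc. Hence $P$ is a checkerboard colourable diagram on the torus.

Let $s_m$ be the segment from $m$ to $m+1$, and take
$$y_j=x_{s_{2j}}-x_{s_{2j+3}}.$$
Tracing the circles, or applying (A.2), gives the following table.

| State $S$ | $\emptyset$ | one chord | $\{j,j+1\}$ | $\{j,j+2\}$ | three chords | four chords | five chords |
|---|---|---|---|---|---|---|---|
| Circles | 1 | 2 | 1 | 3 | 2 | 1 | 2 |

The ladybugs are therefore the squares $(\emptyset;j,j+1)$, the squares $(\{j\};j+2,j+3)$, and all the squares with source $\{j,j+1\}$.

### 2.2 Proof of Theorem 2

We first ignore the signs.

**Lemma 2.2.** *Let $\gamma$ be a function on the edges of the cube of $P$, with values in an abelian group. If $\psi=1$ on all squares other than ladybugs, then $\psi=1$ on all squares.*

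*Proof.* Put $h_j=\psi(\emptyset;j,j+1)$. The face with source $\emptyset$ and directions $j-1,j,j+1$ has two ladybugs, and Lemma 1.5 gives $h_{j-1}h_j=1$. Since five is odd, all the $h_j$ equal one element $h$, and $h^2=1$.

Consequently, if a three-dimensional face has exactly two ladybugs and one has value $h$, then so does the other, by (1.1). We apply this to the following faces in turn.

| Source | Directions | Known ladybug | New ladybug |
|---|---|---|---|
| $\emptyset$ | $j,\ j+2,\ j+3$ | $(\emptyset;j+2,j+3)$ | $(\{j\};j+2,j+3)$ |
| $\{j\}$ | $j\pm1,\ j+2,\ j+3$ | $(\{j\};j+2,j+3)$ | $(\{j,j\pm1\};j+2,j+3)$ |
| $\{j\}$ | $j-1,\ j+1,\ j+2$ | $(\{j-1,j\};j+1,j+2)$ | $(\{j,j+1\};j-1,j+2)$ |

Every ladybug thus has value $h$. Finally, the face with source $\{0,1\}$ and directions $2,3,4$ has exactly three ladybugs. Identity (1.1) gives $h^3=1$, so $h=1$. ∎

We now keep track of the signs.

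**Lemma 2.3.** *Let $\epsilon$ be an edge assignment on $P$, and put $\lambda_j=\psi(\emptyset;j,j+1)$ for $\gamma=\epsilon$. Then $\lambda_{j-1}\lambda_j=-1$ for every $j$.*

*Proof.* By cyclic symmetry we may take $j=1$. Call the chords $0,1,2$ respectively $a,b,c$, so that their endpoints are $(0,3)$, $(2,5)$ and $(4,7)$. Write $w$ for the weight of a path starting at $\emptyset$.

The state $\{a,b,c\}$ has the two circles
$$s_0\,s_1\,s_5\,s_6\,s_4\,s_2\qquad\text{and}\qquad s_3\,s_7\,s_8\,s_9.$$
Hence $y_a=x_{s_0}-x_{s_3}$ and $y_c=x_{s_4}-x_{s_7}$ are equal in this state.

We evaluate four squares on the element $1$.

- The paths of $(\emptyset;a,c)$ give $y_c\wedge y_a$ and $y_a\wedge y_c$. Hence $w(ac)=w(ca)$.
- Both paths of $(\{a\};b,c)$ give $y_c$. Hence $w(abc)=-w(acb)$.
- Both paths of $(\{c\};a,b)$ give $y_a$. Hence $w(cba)=-w(cab)$.
- The paths of $(\{b\};a,c)$ give $y_c$ and $y_a$. Hence $w(bac)=-w(bca)$.

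It follows that
$$\lambda_0\lambda_1=\frac{w(abc)}{w(bac)}\cdot\frac{w(bca)}{w(cba)}=-\frac{w(acb)}{w(cab)}=-1.\qquad∎$$

*Proof of Theorem 2.* Suppose that $P$ has an edge assignment. By Lemma 1.2, its image in $R^\times/\{\pm1\}$ satisfies the hypothesis of Lemma 2.2. So each $\lambda_j$ is $\pm1$. Multiplying the five relations of Lemma 2.3 gives
$$1=(\lambda_0\lambda_1\lambda_2\lambda_3\lambda_4)^2=(-1)^5=-1.\qquad∎$$

**Remark 2.4.** Over $\mathbb Z$, Lemma 2.3 alone gives the contradiction. Lemma 2.2 shows that adjoining a square root of $-1$ does not help.

## Chapter 3. Non-existence of odd cubes

An odd cube is not assumed to have the edge maps of [ORS] in any fixed set of coordinates. The purpose of this chapter is to produce such coordinates on a large enough diagram.

Add to $P$ three oriented circles $O_0,O_1,O_2$. On each of them, and on each segment $s_m$, mark five disjoint intervals, called *slots*. For every pair of distinct slots, add one left chord and one right chord joining them. These chords are the *probes*. Call the resulting diagram $\widehat P$. We also allow it to have any number of further circles which meet no chord, called *idle*.

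**Theorem 3.1.** *If $\widehat P$ carries an odd cube over $R$, then $2=0$ in $R$.*

Fix an odd cube $M$ on $\widehat P$. For $S\subset\mathbb Z/5$, let $M_S$ and $V_S$ refer to the state in which the chords of $S$ are surgered and no probe is. We first identify certain submodules of $M_S$. We then show that they determine coordinates up to units, and that the edge maps are standard in these coordinates.

### 3.1 Kernels of probes

**Lemma 3.2.** *Let $a,b$ be distinct non-idle circles of the state $S$. All probes joining $a$ to $b$ give edge maps with the same kernel $N_{ab}\subset M_S$.*

*Proof.* For two such probes, each path of their square is a merge followed by a split. A face with a single chord is classical, so the split maps of $M$ are injective. The kernel of each path is therefore the kernel of its first edge. The two paths are opposite maps, so these kernels agree. ∎

The square in this proof need not be classical. This is what lets us compare left probes with right probes.

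### 3.2 Rigidity of charts

The *pages* of $S$ are $O_2$ and the circles of $P_S$. There are at most four. Let $\Gamma_S$ be the graph whose vertices are $O_0$, $O_1$ and the pages, with edges $O_0O_1$, $O_0Z$ and $O_1Z$ for each page $Z$. Put
$$t=x_{O_1}-x_{O_0},\qquad z_Z=x_Z-x_{O_0}.$$
These elements are part of a basis of $V_S$. Their span $U_S$ contains all differences of non-idle circles.

**Definition 3.3.** A *chart* at $S$ is an isomorphism of graded modules $\Lambda V_S\to M_S$, up to a shift, which sends the ideal $(x_a-x_b)$ onto $N_{ab}$ for every edge $ab$ of $\Gamma_S$.

**Lemma 3.4.** *For each $k$, the restrictions of two charts to $\Lambda^kU_S$ differ by a unit of $R$.*

*Proof.* The charts differ by a graded automorphism $\theta$ of the module $\Lambda V_S$ which preserves the ideals $(t)$, $(z_Z)$ and $(z_Z-t)$. If $u_1,\dots,u_k$ are part of a basis of $V_S$, then
$$(u_1)\cap\dots\cap(u_k)\cap\Lambda^kV_S=R\,u_1\wedge\dots\wedge u_k.$$
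So $\theta$ multiplies each monomial of length $k$ in $t$ and the $z_Z$ by a unit.

Let $I$ be a set of $k-1$ pages, let $z_I$ be the corresponding monomial, and let $Z\notin I$ be a page. The automorphism $\theta$ also preserves the line spanned by $z_I\wedge(z_Z-t)$. Its units on $z_I\wedge z_Z$ and $z_I\wedge t$ are therefore equal. Any two monomials of length $k$ are connected by such exchanges, so all the units are equal. ∎

### 3.3 Edge maps in charts

**Lemma 3.5.** *For every edge $S\to S+c$ of the cube of $P$, there are charts at $S$ and $S+c$ in which the edge map of $M$ is a unit multiple of $F$.*

*Proof.* Let $S'$ be the end of the edge with more circles. In this state the crossing $c$ appears as a chord, on the left or on the right, between two distinct pages $a,b$.

The graph $\Gamma_{S'}$ with an extra edge $ab$ embeds in the sphere. Indeed, put $O_0$ and $O_1$ at the poles. Draw the edge $O_0O_1$ and the paths $O_0ZO_1$ as meridians, with $a$ next to $b$.

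We realize each edge of $\Gamma_{S'}$ by a probe on the same side as the chord of $c$. Every vertex has degree at most five, and every non-idle circle has five consecutive slots. So we can choose distinct slots in such a way that the cyclic orders of the chords on the circles are those of the embedding.

The face spanned by $c$ and these probes then has a planar ribbon neighbourhood, so it is classical. Take an isomorphism of this face with an ORS cube. At $S'$, the chosen probes realize all the edges of $\Gamma_{S'}$. At the other end, they realize all the edges of its graph, two of them twice. In an ORS cube the kernel of a merge is the corresponding ideal. By Lemma 3.2, the isomorphism thus restricts to charts at both ends, and these have the required property. ∎

### 3.4 End of the proofs

*Proof of Theorem 3.1.* Fix one chart at each state $S$, which is possible by Lemma 3.5. The maps $F$ send $\Lambda U_S$ into $\Lambda U_{S+c}$. By Lemmas 3.4 and 3.5, each edge map of $M$ restricts on $\Lambda^kU_S$ to a unit multiple of $F$. The unit may depend on $k$, so we work in a single degree.

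Put
$$k(S)=\tfrac12\bigl(|S|+|P_S|-1\bigr).$$
This is the number of splits on any path from $\emptyset$ to $S$, so $F$ maps $\Lambda^{k(S)}U_S$ into $\Lambda^{k(S+c)}U_{S+c}$. Let $\epsilon(S\to S+c)$ be the unit of the edge on this submodule.

Consider a square of $P$ with source $S$ which is not a ladybug. We have $|S|\le3$, so the table of Section 2.1 gives $k(S)\le2$. Let $\omega$ be a product of $k(S)$ distinct elements among $t$ and $z_{O_2}$. These involve none of the circles of $P$. Hence $f\wedge\omega$ belongs to a basis, where $f$ is the element of Lemma 1.2.

The anticommutation of $M$, evaluated on $\omega$, therefore says that the maps $\epsilon F$ anticommute on this square of $P$. On ladybugs there is no condition. So $\epsilon$ is an edge assignment on $P$, and Theorem 2 gives $2=0$. ∎

*Proof of Theorem 1.* Start with any diagram of the link. Add three kinks, whose small loops will be $O_0,O_1,O_2$. Elsewhere, choose a short arc without crossings, and place on it the ten points of $P$ and the slots of the ten segments.

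For each chord of $\widehat P$, push a finger along the chord and over the strand at its other end. Let the finger cross everything else virtually. This consists of detour moves and one Reidemeister II move, so the link does not change.

Each of these moves creates two crossings. For one of them, the smoothing which restores the original strands is the 0-smoothing. Keep that crossing, and resolve the other one so as to restore the strands. Resolve each kink so that its loop splits off, and resolve the original crossings arbitrarily.

The resulting partial resolution is $\widehat P$, possibly with idle circles. An odd cube on the new diagram would restrict to an odd cube on it, contradicting Theorem 3.1. ∎

**Remark 3.6.** Putyra's covering theory [Pu] specializes to the odd theory. Its cube therefore does not extend to virtual diagrams either. In contrast, Khovanov's TQFT applies directly to $\widehat P$, so the obstruction is specific to the odd lift.

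## Chapter 4. Going further

We now turn to classical diagrams, for which edge assignments exist, and determine how much depends on their choice. We then describe the limits of Theorem 1.

### 4.1 Isomorphism classes of ORS cubes

Let $D$ be a planar diagram. Give each connected component a checkerboard colouring. Let $G$ be the disjoint union of the Tait graphs, with a vertex for each black region and an edge for each crossing. A crossing has *type $+$* if its 1-smoothing joins its two black corners, and *type $-$* otherwise.

Describe a state by the set $A$ of crossings whose smoothing joins the black corners. Its circles bound a planar neighbourhood of the spanning subgraph $A$. By Euler's formula their number is
$$|A|-2\operatorname{rk}A+\text{constant},$$
where $\operatorname{rk}A$ is the size of a maximal forest in $A$.

For $e,f\notin A$, let $[A;e,f]$ be the square with vertices $A$, $A+e$, $A+f$ and $A+e+f$. If $e,f$ are parallel non-loop edges of $G/A$, the numbers of circles are $n+1,n,n,n+1$ for some $n$. Otherwise, the effect of either crossing on this number does not depend on the other. Hence

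> $[A;e,f]$ is a ladybug exactly when $e,f$ have opposite types and are parallel non-loop edges of $G/A$.

In that case $e$ and $f$ lie on a cycle, and so in the same block of $G$. We always evaluate $\psi$ on a ladybug with its crossing of type $+$ listed first.

**Lemma 4.1.** *If $\psi=1$ on all squares other than ladybugs, then $\psi$ is constant on the ladybugs of each block of $G$.*

*Proof.* Call a cycle *mixed* if it contains both types.

*Reduction to cycles.* For a ladybug $[A;e,f]$, choose a cycle $C$ with $\{e,f\}\subset C\subset A\cup\{e,f\}$. If $g\in A\setminus C$, then $[A-g;e,f]$ is also a ladybug. The three-dimensional face spanned by $e,f,g$ has no other ladybug, because $g$ is parallel to neither $e$ nor $f$ in $G/(A-g)$, and contracting one of $e,f$ makes the other a loop. By Lemma 1.5, we may remove such edges one at a time. We may thus assume that $A=C-\{e,f\}$.

*Independence of the pair.* Let $e,f,g\in C$, with $f,g$ of the type opposite to $e$. Contract the other edges of $C$ to obtain a triangle. The corresponding face has exactly the ladybugs $[C-\{e,f\};e,f]$ and $[C-\{e,g\};e,g]$. Lemma 1.5 applies, since $f$ and $g$ have the same type. So the value depends only on the mixed cycle, and we write it $\psi(C)$.

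*Theta graphs.* Let $Q_1,Q_2,Q_3$ be the three paths of a theta subgraph, and write $\psi_{ij}$ for $\psi(Q_i\cup Q_j)$. Suppose we can choose $e_i\in Q_i$ with $e_2,e_3$ of the type opposite to $e_1$. Contracting the other edges of the theta leaves three parallel edges, and Lemma 1.5 gives $\psi_{12}=\psi_{13}$.

Suppose that $Q_1\cup Q_2$ and $Q_1\cup Q_3$ are mixed, but no such choice exists. Then $Q_1$ contains both types, while $Q_2$ and $Q_3$ each have a single type and these types differ. Permuting the roles of the paths gives $\psi_{12}=\psi_{23}=\psi_{13}$. In all cases, mixed cycles of a theta subgraph have the same value.

*Conclusion.* If two cycles of a theta subgraph are not mixed, they share a path and so have the same type. The third cycle is then not mixed either. By Tutte's path theorem (A.3), any two mixed cycles of a block are joined by a sequence of mixed cycles in which consecutive terms lie in a theta subgraph. ∎

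For a block $B$ containing a mixed cycle and for $\lambda\in R^\times$, define $\gamma_{B,\lambda}$ to be $\lambda$ on the splits at crossings of type $+$ in $B$, and $1$ on all other edges. Its cocycle is $\lambda$ on the ladybugs of $B$. On every other square, both paths contain the same number of such splits, so the cocycle is $1$.

**Lemma 4.2.** *For every edge assignment $\epsilon$, the cubes defined by $\epsilon$ and $\epsilon\gamma_{B,\lambda}$ are isomorphic.*

*Proof.* Each corner of a crossing lies between two arcs $p,q$, and we call $x_q-x_p$ its *difference*. Say that a corner is *special* if it is a black corner of a crossing in $B$.

Work in the component of $D$ containing $B$. Its arcs and corners are the vertices and edges of a plane graph, whose faces correspond to the crossings and regions. Fix an arc $p_0$. For an arc $q$, let $\Omega(q)\in V_v$ be the sum of the differences of the special corners along a path from $p_0$ to $q$.

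This sum does not depend on the path. It suffices to check that it vanishes around each face.

- Around a crossing of $B$, the two black differences cancel in both smoothings.
- Around another crossing, or a white region, there is no special corner.
- Around a black region, the sum of all the differences is zero. If special corners occur, consider a maximal run of other corners, with end arcs $p,q$. Since $B$ is a block, the part of $G$ attached through this run meets $B$ only in this vertex, and lies in one face of $B$. A simple closed curve surrounding it meets $D$ only in $p$ and $q$. These arcs are therefore on the same circle in every state, and the run contributes zero.

Put $\Omega=0$ on the other components, and define
$$\phi_\lambda(x_q)=x_q+(\lambda-1)\Omega(q).$$
This is well defined on $V_v$, because a corner followed by the smoothing has difference zero. The map fixes $x_{p_0}$, multiplies special differences by $\lambda$, and fixes all other differences. Its inverse is $\phi_{\lambda^{-1}}$.

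The formula does not depend on the state. So for each edge, $\phi_\lambda$ commutes with the projection from the state with more circles to the state with fewer. Up to sign, $y_c$ is a black difference when $c$ has type $+$, and a white difference otherwise. Hence, on every edge,
$$\Lambda\phi_\lambda\circ F=\gamma_{B,\lambda}\,F\circ\Lambda\phi_\lambda.\qquad∎$$

*Proof of Theorem 3.* Let $\epsilon,\epsilon'$ be edge assignments. By Lemma 1.2, the cocycle of $\epsilon'/\epsilon$ is $1$ away from the ladybugs. By Lemma 4.1, it has a constant value $\lambda_B$ on the ladybugs of each block $B$.

The function $\epsilon'\big/\bigl(\epsilon\prod_B\gamma_{B,\lambda_B}\bigr)$ therefore has trivial cocycle. Since the cube is contractible, it is the coboundary of a function on the vertices. Rescaling the vertex modules by this function, and applying Lemma 4.2 to each block, gives the isomorphism. ∎

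Odd Khovanov homology can thus be defined without types X and Y: any units for which the differential squares to zero will do.

### 4.2 Scope and further questions

Theorem 1 concerns theories which come from a graded cube of resolutions, as all the constructions cited in the Introduction do. It also applies to any theory whose resolution spectral sequence has such a cube as its first page. It does not exclude invariants defined in an unrelated way. Nor does it cover theories on a fixed thickened surface which treat essential circles differently from trivial ones.

The proof uses the grading in Lemma 3.4, and we do not know whether an ungraded extension can exist. It would also be interesting to characterize the virtual diagrams that have an edge assignment by a list of forbidden faces.

## Appendix

**A.1. Existence in the plane** [ORS, Lemma 1.2]. Every classical diagram has an edge assignment with values in $\{\pm1\}$.

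**A.2. Counting circles** [CL]. Perform orientation-preserving surgery on an oriented circle along a set $S$ of chords. The number of resulting circles is one plus the nullity, over $\mathbb F_2$, of the matrix recording which chords of $S$ are linked.

**A.3. Tutte's path theorem, for graphs** [Tut]. Let $\mathcal L$ be a set of cycles of a 2-connected multigraph, such that no theta subgraph has exactly two of its three cycles in $\mathcal L$. Then any two cycles outside $\mathcal L$ are joined by a sequence of cycles outside $\mathcal L$, in which consecutive cycles lie in a common theta subgraph.
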